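\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bN}{\overline{N}}
\newcommand{\bM}{\overline{M}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Top}[1]{\langle #1 |}
\newcommand{\Bot}[1]{| #1 \rangle}
\newcommand{\topbot}[2]{\langle #1 | #2 \rangle}
\newcommand{\pr}[2]{\langle #1 , #2 \rangle}

\title{A Gluing Formula for the Hodge Numbers\\ of Toric Calabi-Yau Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Much of the repetition in the Hodge plot of toric Calabi-Yau threefolds comes from a relation of Candelas, Constantin and Skarke: Hodge numbers are additive when the tops of reflexive 4-polytopes are exchanged. Their relation requires the tops to project onto the common $K3$ slice, and the slice to satisfy a condition on its edges. We prove an exact formula that needs neither hypothesis. It gives all stringy Hodge numbers, in every dimension, for hypersurfaces and for Batyrev-Borisov complete intersections. The $E$-polynomial is a contribution from the top, plus one from the bottom, plus $(1-u)(1-v)$ times an explicit sum over faces of the slice. It follows that the Euler number is always additive. For hypersurfaces we determine, for every slice, the largest possible failure of additivity of each Hodge number. We also show that shearing a top changes its contribution by a linear function that depends only on the slice.
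\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Batyrev's construction~\cite{Batyrev} associates a family of Calabi-Yau threefolds to each reflexive 4-polytope in the list of Kreuzer and Skarke~\cite{KS}. When the Hodge numbers of these threefolds are plotted, the same shapes recur in many places. Candelas, Constantin and Skarke~\cite{CCS} traced a large part of this repetition to $K3$ fibrations. A polytope with a reflexive slice falls into a top $\Top{A}$ and a bottom $\Bot{B}$, and the halves of different polytopes can often be exchanged. Writing $\topbot{A}{B}$ for the union, they proved that
\begin{equation}\label{additivity}
h^{p,q}\big(\topbot{A}{B}\big)+h^{p,q}\big(\topbot{C}{D}\big)~=~
h^{p,q}\big(\topbot{A}{D}\big)+h^{p,q}\big(\topbot{C}{B}\big)
\end{equation}
for threefold hypersurfaces, under two hypotheses. All four halves must project onto the slice along one lattice direction, and the slice must have no dual pair of edges that both contain interior lattice points.

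The same paper shows that both hypotheses exclude cases of interest. The relation fails for the $F_4{\times}G_2$ slice, and some points near the top of the plot come from polytopes whose halves do not project. Our aim is to find the law that replaces \eqref{additivity} when nothing is assumed about the slice, the tops, the dimension or the codimension.

\subsection{The role of the seam}

We collect the stringy Hodge numbers into $E(u,v)=\sum(-1)^{p+q}h^{p,q}u^pv^q$. They are the ordinary Hodge numbers of a crepant resolution whenever one exists, as it does for the threefolds considered here.

When a top is joined to a bottom, a face $\theta$ of the slice either remains a face of the union or disappears into the interior of a larger face. In the second case we say that the join is \emph{flush} along $\theta$. Our main result, Theorem~1, says that the top and the bottom interact only through the flush faces:
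\begin{equation}\label{mainintro}
E\big(\topbot{A}{B}\big)~=~\cE(A)+\cE(B)+(1-u)(1-v)\sum_{\theta\ \mathrm{flush}} I_\theta~.
\end{equation}
Here $\cE(A)$ is given by an explicit formula involving the top alone, and likewise for the bottom. Each $I_\theta$ is bounded by the term that $\theta$ contributes to the $E$-polynomial of the fiber. We draw three conclusions.
\begin{itemize}
\item The Euler number, and indeed every $\chi^p=\sum_q(-1)^qh^{p,q}$, satisfies \eqref{additivity} whenever the four unions are convex (Theorem~2a).
\item The two sides of \eqref{additivity} differ by at most a number $\beta^{p,q}$ that is read off from the slice. For hypersurfaces this bound is attained over every slice, so $\beta^{p,q}=0$ is necessary and sufficient for $h^{p,q}$ to be additive (Theorem~2b,\,c).
\item Shearing a top by a lattice vector $w$ changes $\cE(A)$ by a linear function of $w$, which is the same for all tops over a given slice (Theorem~3). For the $E_8{\times}\{1\}$ slice the resulting translations of $(h^{1,1},h^{2,1})$ are generated by $(1,-29)$, $(3,-75)$ and $(6,-114)$. The first of these is the vector that generates the grid observed in~\cite{CCS}.
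\end{itemize}

\subsection{Other approaches to gluing}

The work closest to ours concerns threefolds. Braun~\cite{Braun} associated to each projecting four-dimensional top a $K3$-fibered building block. Formulas for its Hodge numbers, and for the lattice that it induces on the fiber, are given in~\cite{Braun,BDZ}. Braun, Heyes and Larfors~\cite{BHL} have recently classified a large family of such tops. Lee~\cite{Lee} computed the Hodge numbers of a threefold that smooths two components meeting along a $K3$ surface. Doran, Harder and Thompson~\cite[\S2]{DHT} computed the second Betti number of a threefold glued from two $K3$ fibrations over discs. In their formula the halves interact through the intersection of the two lattices induced on the fiber. They also treat the Euler number of such gluings of smooth manifolds in any dimension.

For threefold hypersurfaces with projecting halves, the last term of \eqref{mainintro} is the combinatorial form of this lattice intersection, and we do not regard that case as essentially new. To our knowledge there was no formula for the individual Hodge numbers in higher dimension, or for tops that do not project, or for the tops of general complete intersections. The varieties in question need not have crepant resolutions, and our proof is combinatorial. It rests on the Borisov-Mavlyutov form~\cite{BM} of the Batyrev-Borisov formula~\cite{BB}, and on the local $h$-polynomials of Stanley~\cite{Stanley} and of Katz and Stapledon~\cite{KatzStapledon}. The device of recovering Hodge numbers of a single weight from the specialization $u=1$ goes back to Danilov and Khovanskii~\cite{DK}.

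\subsection{Layout of the paper}

The definitions and the proofs of the three theorems are in \S\ref{general}. In \S\ref{K3} we specialize to $K3$-fibered hypersurfaces and return to the $F_4{\times}G_2$ and $E_8{\times}\{1\}$ slices. Complete intersections and higher dimensions are illustrated in \S\ref{more}, and \S\ref{outlook} lists some open questions.

\section{Fibrations over $\IP^1$ and their Parts}\label{general}

We work with cones rather than polytopes, since this treats hypersurfaces and complete intersections together. The faces of a cone include the zero face and the cone itself, and $F\le G$ means that $F$ is a face of $G$.

\subsection{Reflexive cones and stringy Hodge numbers}

Let $\bN$ and $\bM$ be dual lattices of rank $d$. Fix $e_N\in\bN$ and $e_M\in\bM$, and put $\deg y=\pr{e_M}{y}$ for $y\in\bN_\IR$ and $\deg x=\pr{x}{e_N}$ for $x\in\bM_\IR$. A cone is \emph{Gorenstein} if it is generated by finitely many lattice points of degree one, so that it is the cone over a lattice polytope. A $d$-dimensional cone $K\subset\bN_\IR$ is \emph{reflexive}, of index $r=\pr{e_M}{e_N}$, if $K$ and its dual cone $K^*$ are both Gorenstein. For $\sigma\subset K$ we write $\sigma^*=K^*\cap\sigma^\perp$. If $G$ is a face of $K$ then $G^*$ is the dual face, of dimension $d-\dim G$.

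Reflexive cones of index one are the cones over reflexive polytopes. In that case $K$ is the cone over the polytope $\nabla$ that defines the fan, and $K^*$ is the cone over the Newton polytope $\Delta$. A nef partition with $r$ parts gives a reflexive cone of index $r$, and a Calabi-Yau complete intersection of dimension $d-2r$~\cite{BBcones}.

We recall the polynomials that enter the formula for its Hodge numbers. A survey, with our conventions for the $g$-polynomial, is in~\cite[\S2]{BKN}. For faces $F\le G$ of a pointed cone, Stanley's polynomial $g(F,G)=g(F,G;t)$ depends only on the poset $[F,G]$. It is characterized by $g(F,F)=1$, by
\begin{equation}\label{gdeg}
\deg g(F,G)<\tfrac12(\dim G-\dim F)\qquad\text{for }F<G,
\end{equation}
and by the recursion
\begin{equation}\label{grec}
t^{\dim G-\dim F}g(F,G;t^{-1})~=\sum_{F\le F'\le G}g(F,F';t)\,(t-1)^{\dim G-\dim F'}.
\end{equation}
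For a Gorenstein cone $G$, in either lattice, let $P(G)=\sum_y t^{\deg y}$, summed over the lattice points of $G$. Define polynomials $S$ and $\tS$ by
\begin{equation}\label{Sdef}
S(G)~=~(1-t)^{\dim G}P(G)~=~\sum_{F\le G}\tS(F)\,g(F,G)~.
\end{equation}
Thus $\tS$ is the local $h^*$-polynomial of the underlying polytope. We use the following known facts.
\begin{itemize}
\item[(i)] Stanley's inversion formula for $g$-polynomials~\cite[\S8]{Stanley} solves \eqref{Sdef} for $\tS$. For the faces of $K^*$ it gives
\begin{equation}\label{inversion}
\tS(G^*)~=\sum_{G\le F\le K}(-1)^{\dim F-\dim G}\,g(G,F)\,S(F^*)~.
\end{equation}
\item[(ii)] $\tS(G)$ has degree at most $\dim G$ and nonnegative coefficients~\cite[Prop.~5.5]{BM}. No coefficient decreases when the lattice of the underlying polytope is refined~\cite[Cor.~2.21]{BKN}.
\item[(iii)] $\tS=1$ for the zero cone, and $\tS=0$ for the cone over a point, a unimodular simplex or a lattice pyramid. For the cone over an edge, or a polygon, with $l^*$ interior lattice points, $\tS$ equals $l^*t$, or $l^*(t+t^2)$, respectively~\cite[\S\S2--3]{BKN}.
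\end{itemize}
For a Gorenstein cone $\Theta\subset\bM_\IR$ put
$$
L(\Theta)~=~(-u)^{\dim\Theta}\,\tS(\Theta;v/u)~.
$$
By (ii) this is a homogeneous polynomial of degree $\dim\Theta$ in $u$ and $v$. The stringy $E$-polynomial of the generic hypersurface or complete intersection associated with $K$ is
\begin{equation}\label{BBformula}
E(K)~=~(uv)^{-r}\sum_{G\le K}\tS(G;uv)\,L(G^*)~.
\end{equation}
This is the formula of~\cite{BB}, in the form given in~\cite[Thm.~7.2]{BM} and~\cite[\S4]{BN}. As in~\cite{BN}, we take it as the definition of $E(K)$, and hence of $h^{p,q}(K)$, for every reflexive cone.

\subsection{Composition of arbitrary tops and bottoms}

Fix a primitive vector $m\in\bM$ of degree zero and let $H=m^\perp\subset\bN_\IR$. A \emph{slice} is a cone $K_0\subset H$ that is reflexive with respect to the lattices $\bN\cap H$ and $\bM/\IZ m$, with the induced degrees. Choose $n\in\bN$ with $\pr{m}{n}=1$. By subtracting a multiple of a generator of $K_0$ we arrange that $\deg n=0$. We identify $\bM/\IZ m$ with $M_0=\bM\cap n^\perp$. The dual of the slice is denoted by $K_0^\circ\subset n^\perp$, and for $\theta\le K_0$ we put $\theta^\vee=K_0^\circ\cap\theta^\perp$. Thus $\dim\theta^\vee=d-1-\dim\theta$.

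A \emph{top} over $K_0$ is a $d$-dimensional Gorenstein cone $A\subset\{m\ge0\}$, with $A\cap H=K_0$, all of whose other facets have inner normals that are lattice points of degree one. A \emph{bottom} is defined in the same way in $\{m\le0\}$. For $r=1$ these are the cones over tops and bottoms in the usual sense. A top and a bottom \emph{match} if their union $\topbot{A}{B}$ is convex. The union is then a reflexive cone, because its generators and its facet normals are among those of $A$ and $B$.

Conversely, let $K$ be reflexive and suppose that $K\cap H$ is Gorenstein. The hyperplane $H$ passes through the interior point $e_N$, and the dual of $K\cap H$ is the projection of $K^*$ along $m$. Hence $K\cap H$ is a slice, and it cuts $K$ into a matching top and bottom. This is the toric description of a fibration over $\IP^1$ whose fiber is associated with $K_0$~\cite{AKMS}.

Let $A_1=A\cap\{m=1\}$ and $B_1=B\cap\{m=-1\}$. These polyhedra have recession cone $K_0$, so
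\begin{equation}\label{ab}
a(x)=\min_{y\in A_1}\pr{x}{y}~,\qquad b(x)=\min_{y\in B_1}\pr{x}{y}
\end{equation}
are finite concave functions on $K_0^\circ$.

Suppose that $A$ and $B$ match, and put $K=\topbot{A}{B}$. By a \emph{cell} we mean a face of $A$ or of $B$. For a cell $\sigma$ let $\hat\sigma$ be the smallest face of $K$ containing it, so that $\sigma^*=\hat\sigma^*$. A face $G$ of $K$ is \emph{crossing} if $m$ takes both signs on it. If $G$ is not crossing, the only cell with $\hat\sigma=G$ is $G$ itself. If $G$ is crossing there are three such cells,
$$
G_+=G\cap A~,\qquad G_-=G\cap B~,\qquad G_0=G\cap H~,
$$
of dimensions $\dim G$, $\dim G$ and $\dim G-1$. The join is \emph{flush} along $\theta\le K_0$ if $\theta$ is not a face of $K$, that is, if $\theta=G_0$ for a crossing face $G$. It is always flush along $K_0$ and never along the zero face.

{\bf Lemma 1.} {\itshape A top and a bottom over $K_0$ match if and only if $a+b\ge0$ on $K_0^\circ$. If they match, the following hold for every face $\theta\le K_0$.
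\begin{itemize}
\item[a)] $\theta^*=\{x+sm:\ x\in\theta^\vee,\ -a(x)\le s\le b(x)\}$.
\item[b)] The join is flush along $\theta$ if and only if $a+b=0$ on $\theta^\vee$.
\item[c)] In that case $\dim\theta^*=\dim\theta^\vee$, and $\tS(\theta^*)\le\tS(\theta^\vee)$ coefficient by coefficient.
\end{itemize}}

{\bf Proof.} The union is convex if and only if $A_1+B_1\subset K_0$. Since $A_1+B_1\subset H$, this says that $a+b\ge0$ on $K_0^\circ$.
\begin{itemize}
\item[{\itshape a)}] For $x\in n^\perp$, the function $x+sm$ is nonnegative on $A$ precisely when $x\in K_0^\circ$ and $a(x)+s\ge0$. It is nonnegative on $B$ precisely when $x\in K_0^\circ$ and $b(x)-s\ge0$. It vanishes on $\theta$ when $x$ does.
\item[{\itshape b)}] Since $a+b\ge0$, projection along $m$ maps $\theta^*$ onto $\theta^\vee$. We have $\dim\theta^*=d-\dim\hat\theta$, so the join is flush along $\theta$ exactly when $\dim\theta^*=\dim\theta^\vee$. This means that $m$ is not in the span of $\theta^*$, or equivalently that the convex set $\theta^*$ contains no segment parallel to $m$. By a), this is the stated condition.
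\item[{\itshape c)}] The projection is now an isomorphism between the spans of $\theta^*$ and $\theta^\vee$. It preserves degrees and maps lattice points to lattice points. The polytope underlying $\theta^\vee$ is therefore obtained from the one underlying $\theta^*$ by refining the lattice, and (ii) applies.\hfill$\Box$
\end{itemize}

\subsection{A cutting lemma}

The polynomial $\tS$ of a crossing face is not the sum of those of its halves. The next lemma describes the difference. Formula \eqref{cut} and the symmetry \eqref{symmetry} are instances of general results on subdivisions~\cite{Stanley,KatzStapledon}, and we include the short proofs for our case. The very restricted form of the coefficients is special to a cut by a single hyperplane.

{\bf Lemma 2.} {\itshape Let $K=\topbot{A}{B}$. For a cell $\eta$ and a face $G\ge\hat\eta$ of $K$, define polynomials $h_\eta(G)$ and $\ell_\eta(G)$ in $t$ by
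\begin{equation}\label{hdef}
h_\eta(G)~=\sum_{\sigma\ge\eta,\ \hat\sigma=G}g(\eta,\sigma)\,(t-1)^{\dim G-\dim\sigma}
~=\sum_{\hat\eta\le F\le G}\ell_\eta(F)\,g(F,G)~,
\end{equation}
where $\sigma$ runs over cells and $F$ over faces of $K$. Then
\begin{equation}\label{cut}
\tS(G)~=\sum_{\text{\rm cells }\eta\subset G}\tS(\eta)\,\ell_\eta(G)~.
\end{equation}
Moreover, with $\rho=\dim G-\dim\eta$:
\begin{itemize}
\item[A)] If $\eta\not\subset H$, then $\ell_\eta(\hat\eta)=1$, and $\ell_\eta(G)=0$ for $G>\hat\eta$.
\item[B)] If $\eta\le K_0$ is a face of $K$, then $\ell_\eta(G)$ is a constant multiple of $t^{\rho/2}$, and is zero for odd $\rho$.
\item[C)] If the join is flush along $\eta\le K_0$, then $\ell_\eta(\hat\eta)=1+t$, and $\ell_\eta(G)=0$ for $G>\hat\eta$.
\end{itemize}}

{\bf Proof.} For a crossing face we have $P(G)=P(G_+)+P(G_-)-P(G_0)$. Hence, for every face $G$,
$$
S(G)=\sum_{\hat\sigma=G}(t-1)^{\dim G-\dim\sigma}S(\sigma)
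=\sum_{\eta\subset G}\tS(\eta)\,h_\eta(G)
=\sum_{F\le G}\Big(\sum_{\eta\subset F}\tS(\eta)\,\ell_\eta(F)\Big)g(F,G)~.
$$
The matrix $g(F,G)$ is unitriangular, so comparison with \eqref{Sdef} gives \eqref{cut}.

Next we show that
\begin{equation}\label{symmetry}
t^{\rho}\,\ell_\eta(G;t^{-1})~=~\ell_\eta(G;t)~.
\end{equation}
Applying \eqref{grec} to each term of the first sum in \eqref{hdef} gives
$$
t^\rho\,h_\eta(G;t^{-1})~=\sum_{\eta\le\tau\subset G}g(\eta,\tau)\,(t-1)^{\dim G-\dim\tau}
\sum_{\sigma\ge\tau,\ \hat\sigma=G}(-1)^{\dim G-\dim\sigma}~,
$$
with $\tau$ running over cells. If $G$ is crossing and $\tau\subset H$, the inner sum is $1+1-1$. Otherwise it has a single term, equal to $1$. Grouping the cells $\tau$ according to $F'=\hat\tau$, and then using \eqref{hdef} and \eqref{grec} again, we find
$$
t^\rho\,h_\eta(G;t^{-1})=\sum_{\hat\eta\le F'\le G}h_\eta(F')\,(t-1)^{\dim G-\dim F'}
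=\sum_{\hat\eta\le F\le G}\ell_\eta(F;t)\;t^{\dim G-\dim F}g(F,G;t^{-1})~.
$$
Substituting $t^{-1}$ directly into the second sum in \eqref{hdef} gives the same expression with $t^{\dim F-\dim\eta}\ell_\eta(F;t^{-1})$ in place of $\ell_\eta(F;t)$. Unitriangularity now yields \eqref{symmetry}.

A polynomial satisfying \eqref{symmetry} vanishes if its degree is less than $\rho/2$, and is a multiple of $t^{\rho/2}$ if its degree is at most $\rho/2$. We use this, with \eqref{gdeg}, in an induction on $G$.
\begin{itemize}
\item[A)] There is exactly one cell $\sigma\ge\eta$ with $\hat\sigma=G$, and $\dim\sigma=\dim G$. Hence $h_\eta(G)=g(\eta,\sigma)$ and $\ell_\eta(\hat\eta)=1$. For $G>\hat\eta$, induction gives $\ell_\eta(G)=g(\eta,\sigma)-g(\hat\eta,G)$, which has degree less than $\rho/2$.

\item[B)] If $G$ is not crossing, then $h_\eta(G)=g(\eta,G)$. If it is crossing, then
\begin{equation}\label{hcross}
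h_\eta(G)~=~g(\eta,G_+)+g(\eta,G_-)+(t-1)\,g(\eta,G_0)~.
\end{equation}
Here $G_0\ne\eta$, because $G_0$ is not a face of $K$. So $\deg g(\eta,G_0)<(\rho-1)/2$, that is, $\deg g(\eta,G_0)\le\rho/2-1$. In both cases $\deg h_\eta(G)\le\rho/2$. By induction each term $\ell_\eta(F)g(F,G)$ with $F<G$ has degree less than $\rho/2$. Therefore $\deg\ell_\eta(G)\le\rho/2$.

\item[C)] Every $G\ge\hat\eta$ is crossing, so \eqref{hcross} applies. For $G=\hat\eta$ it gives $1+1+(t-1)=1+t$. The map $F\mapsto F_0$ is an isomorphism of posets $[\hat\eta,G]\to[\eta,G_0]$, with inverse $\theta\mapsto\hat\theta$. Hence $g(\eta,G_0)=g(\hat\eta,G)$. For $G>\hat\eta$, induction gives
$$
\ell_\eta(G)~=~h_\eta(G)-(1+t)\,g(\hat\eta,G)~=~g(\eta,G_+)+g(\eta,G_-)-2\,g(\hat\eta,G)~,
$$
which has degree less than $\rho/2$.\hfill$\Box$
\end{itemize}

\subsection{The gluing formula}

We now define the contribution of a single top $A$, with dual cone $A^*$. To each face $\sigma\le A$ we attach the power series
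\begin{equation}\label{PA}
P_A(\sigma)~=~
\begin{cases}
P(A^*\cap\sigma^\perp) & \text{if }\sigma\not\subset H,\\[6pt]
\displaystyle\sum_{x\in\sigma^\vee\cap M_0}\Big(\lfloor a(x)\rfloor+\tfrac12\Big)\,t^{\deg x} & \text{if }\sigma\le K_0.
\end{cases}
\end{equation}
In the first case $A^*\cap\sigma^\perp$ is generated by the normals of the facets that contain $\sigma$, and so is Gorenstein. For a power series $f=\sum f_jt^j$ write
$$
[f]_k~=~\sum_{j=0}^k f_j\,u^{k-j}v^j~.
$$
This operation is linear, and a homogeneous polynomial $V(u,v)$ of degree $k$ equals $[V(1,t)]_k$. Put
\begin{equation}\label{EA}
\cE(A)~=~(uv)^{-r}\sum_{\eta\le\sigma\le A}\tS(\eta;uv)\,
\Big[\,g(\eta,\sigma)\,(t-1)^{d-\dim\sigma}P_A(\sigma)\Big]_{d-\dim\eta}~.
\end{equation}
For a bottom, $P_B$ and $\cE(B)$ are defined in the same way, with $b$ in place of $a$. The vector $n$ is kept fixed throughout.

{\bf Theorem 1.} {\itshape For any matching top and bottom over any slice, of any dimension and index,
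\begin{equation}\label{main}
E\big(\topbot{A}{B}\big)~=~\cE(A)+\cE(B)+(1-u)(1-v)\sum_{\theta\ \mathrm{flush}}I_\theta~,
\qquad I_\theta=(uv)^{-r}\,\tS(\theta;uv)\,L(\theta^*)~.
\end{equation}}

{\bf Proof.} Let $K=\topbot{A}{B}$. Substituting \eqref{cut} into \eqref{BBformula} turns it into a sum over cells,
\begin{equation}\label{cells}
(uv)^rE(K)=\sum_\eta\tS(\eta;uv)\,V_\eta~,\qquad
V_\eta(u,v)=\sum_{G\ge\hat\eta}\ell_\eta(G;uv)\,L(G^*)~.
\end{equation}

We first show that each $V_\eta$ is homogeneous, apart from the term displayed in \eqref{main}. Recall that $L(G^*)$ is homogeneous of degree $d-\dim G$, and consider the three cases of Lemma~2. In case A) we have $V_\eta=L(\eta^*)$ and $\dim\hat\eta=\dim\eta$. In case B) the factor $\ell_\eta(G;uv)$ is homogeneous of degree $\dim G-\dim\eta$. In both cases $V_\eta$ is homogeneous of degree $d-\dim\eta$. In case C),
$$
V_\eta~=~(1+uv)\,L(\eta^*)~=~(1-u)(1-v)\,L(\eta^*)+(u+v)\,L(\eta^*)~.
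$$
The last term is homogeneous of degree $d-\dim\hat\eta+1=d-\dim\eta$, and the term before it vanishes at $u=1$. So for every cell
\begin{equation}\label{homog}
V_\eta~=~\big[V_\eta(1,t)\big]_{d-\dim\eta}~+~\epsilon_\eta\,(1-u)(1-v)\,L(\eta^*)~,
\end{equation}
where $\epsilon_\eta=1$ if $\eta$ is a flush face of the slice and $\epsilon_\eta=0$ otherwise.

Next we compute $V_\eta(1,t)$. By \eqref{inversion}, the value of $L(G^*)$ at $(u,v)=(1,t)$ is
$$
(-1)^{d-\dim G}\,\tS(G^*)~=~\sum_{F\ge G}g(G,F)\,(t-1)^{d-\dim F}P(F^*)~.
$$
Using both equalities in \eqref{hdef}, and $\sigma^*=\hat\sigma^*$, we obtain
\begin{equation}\label{V1}
V_\eta(1,t)~=\sum_{F\ge\hat\eta}h_\eta(F)\,(t-1)^{d-\dim F}P(F^*)
~=\sum_{\text{cells }\sigma\ge\eta}g(\eta,\sigma)\,(t-1)^{d-\dim\sigma}P(\sigma^*)~.
\end{equation}

It remains to divide each series $P(\sigma^*)$ between the top and the bottom. Suppose that $\sigma\le A$ is not contained in $H$. Then $K$ and $A$ coincide near a relative interior point of $\sigma$. A linear function vanishing on $\sigma$ is therefore nonnegative on $K$ if and only if it is nonnegative on $A$, so $P(\sigma^*)=P_A(\sigma)$. The same argument applies to the faces of $B$.

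Suppose instead that $\sigma\le K_0$. By Lemma~1a), the lattice points of $\sigma^*$ are the $x+sm$ with $x\in\sigma^\vee\cap M_0$ and $s$ an integer in $[-a(x),b(x)]$. Such a point has the same degree as $x$. Because $a(x)+b(x)\ge0$, the number of values of $s$ is $\lfloor a(x)\rfloor+\lfloor b(x)\rfloor+1$. Hence $P(\sigma^*)=P_A(\sigma)+P_B(\sigma)$.

Inserting these expressions into \eqref{V1}, and the result into \eqref{homog} and \eqref{cells}, gives \eqref{main}.\hfill$\Box$

\subsection{The failure of additivity}

By \eqref{BBformula}, the $E$-polynomial of the fiber is $E(K_0)=\sum_{\theta\le K_0}E_\theta$, where
$$
E_\theta~=~(uv)^{-r}\,\tS(\theta;uv)\,L(\theta^\vee)~.
$$
We omit the two extreme terms and define integers $\delta^{p,q}$ and $\beta^{p,q}$ by
\begin{equation}\label{beta}
\sum_{0<\theta<K_0}E_\theta=\sum_{p,q}(-1)^{p+q}\,\delta^{p,q}u^pv^q~,\qquad
\beta^{p,q}=\delta^{p,q}+\delta^{p-1,q}+\delta^{p,q-1}+\delta^{p-1,q-1}~.
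\end{equation}
They depend only on the slice, and are nonnegative by (ii).

{\bf Theorem 2.} {\itshape Suppose that each of the tops $A$, $C$ matches each of the bottoms $B$, $D$, and let $\cD^{p,q}$ be the left hand side of \eqref{additivity} minus the right hand side. Then:
\begin{itemize}
\item[a)] $\sum_q(-1)^q\,\cD^{p,q}=0$ for every $p$. In particular the Euler number is additive.
\item[b)] $|\cD^{p,q}|\le\beta^{p,q}$ for all $p$ and $q$.
\item[c)] If $r=1$, then over every slice there are halves for which $\cD^{p,q}=\beta^{p,q}$ for all $p$ and $q$.
\end{itemize}}

{\bf Proof.} The terms $\cE$ cancel in the alternating sum of the four $E$-polynomials, and only the flush faces contribute.
\begin{itemize}
\item[{\itshape a)}] These contributions vanish at $v=1$.

\item[{\itshape b)}] Let $a$, $b$, $a'$, $b'$ be the functions \eqref{ab} of $A$, $B$, $C$, $D$, and fix $\theta\le K_0$. Two joins that share a half occur with opposite signs. If both are flush along $\theta$, then by Lemma~1 they have the same $\theta^*$, since this is a graph over $\theta^\vee$ determined by the shared half. Their terms $I_\theta$ then cancel.

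Now suppose that two joins with no half in common are flush along $\theta$. In the identity
$$
(a+b)+(a'+b')~=~(a+b')+(a'+b)
$$
all four brackets are nonnegative, and one side vanishes on $\theta^\vee$. So all four joins are flush along $\theta$, and the terms cancel in pairs.

It follows that $\theta$ can contribute only if exactly one of the four joins is flush along it. This excludes $\theta=0$ and $\theta=K_0$. The contribution is then $\pm(1-u)(1-v)I_\theta$. After the substitution $(u,v)\to(-u,-v)$, the coefficients of $I_\theta$ are nonnegative and at most those of $E_\theta$, by (ii) and Lemma~1c). Multiplying by $(1+u)(1+v)$ and summing over $\theta$ gives the bound.

\item[{\itshape c)}] Let $K_0$ be the cone over the reflexive polytope $\nabla_0$. Take for $A$ and $B$ the cones over the prisms $\nabla_0\times[0,1]$ and $\nabla_0\times[-1,0]$. Take for $C$ and $D$ the cones over the pyramids with base $\nabla_0$ and apex at $(0,\pm1)$. These are tops and bottoms. The functions $a$ and $b$ are nonnegative and vanish on the boundary of $K_0^\circ$, while $a'(x)=b'(x)=\deg x$. By Lemma~1 all four pairs match. The join $\topbot{A}{B}$ is flush along every $\theta\ne0$, with $\theta^*=\theta^\vee$, and the other three are flush only along $K_0$. The alternating sum is therefore $(1-u)(1-v)\sum_{0<\theta<K_0}E_\theta$.\hfill$\Box$
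\end{itemize}

\subsection{Projecting tops and shears}

Let $\pi$ be the projection onto $H$ along $n$. A top is \emph{projecting} if $\pi A=K_0$. As in~\cite{CCS}, we then use the same letter for the top and for the bottom obtained by reflecting $n$. Let $R(A)$ be the set of faces of $K_0$ that meet $\pi(A\setminus H)$. For a proper face this means that $A$ has a vertical wall above it.

{\bf Corollary.} {\itshape For projecting tops $A$ and $B$ over the same slice,
\begin{equation}\label{double}
E\big(\topbot{A}{B}\big)~=~\tfrac12E\big(\topbot{A}{A}\big)+\tfrac12E\big(\topbot{B}{B}\big)
-\tfrac12(1-u)(1-v)\sum_{\theta\in R(A)\triangle R(B)}E_\theta~,
\end{equation}
where $\triangle$ is the symmetric difference. In particular, every Hodge number of $\topbot{A}{B}$ is at most the mean of those of $\topbot{A}{A}$ and $\topbot{B}{B}$.}

{\bf Proof.} For $x\in K_0^\circ$ we have $\pr{x}{y}=\pr{x}{\pi y}$. So $a,b\ge0$, and the halves match. If $\theta\in R(A)$ then $a=0$ on $\theta^\vee$. Conversely, if $a$ vanishes at a relative interior point $x$ of $\theta^\vee$, then a point $y$ attaining the minimum in \eqref{ab} has $\pi y\in K_0\cap x^\perp=\theta$. By Lemma~1 the flush faces of $\topbot{A}{B}$ are thus those in $R(A)\cap R(B)$. For these $\theta^*=\theta^\vee$, so $I_\theta=E_\theta$. Now apply Theorem~1 to the three joins, noting that $\cE$ is unchanged by the reflection.\hfill$\Box$

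There is a simple operation on tops that does not preserve the projection property. Let $w\in\bN\cap H$ have degree zero. The \emph{shear} $y\mapsto y+\pr{m}{y}\,w$ is a lattice automorphism that fixes $H$ pointwise and preserves degrees, as does its transpose. It therefore takes a top $A$ to a top $A^w$ over the same slice.

{\bf Theorem 3.} {\itshape We have $\cE(A^w)=\cE(A)+\Lambda(w)$, where
$$
\Lambda(w)~=~(uv)^{-r}\sum_{\eta\le\theta\le K_0}\tS(\eta;uv)\,
\Big[\,g(\eta,\theta)\,(t-1)^{d-\dim\theta}\sum_{x\in\theta^\vee\cap M_0}\pr{x}{w}\,t^{\deg x}\Big]_{d-\dim\eta}
$$
is linear in $w$ and independent of $A$. The top $A^w$ matches $B$ if and only if $a(x)+b(x)+\pr{x}{w}\ge0$ for each generator $x$ of $K_0^\circ$.}

{\bf Proof.} The shear preserves the polynomials $g$ and $\tS$, and the series $P_A(\sigma)$ for $\sigma\not\subset H$. It replaces $a(x)$ by $a(x)+\pr{x}{w}$. For $x\in M_0$ the added term is an integer, so it can be taken out of the floor in \eqref{PA}. This gives $\Lambda(w)$. The last statement follows from Lemma~1, because a concave homogeneous function is nonnegative on a cone as soon as it is nonnegative on the generators.\hfill$\Box$

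\section{Webs of $K3$ Fibrations}\label{K3}

In this section $r=1$ and $d=5$, and we speak of polytopes instead of the cones over them. The slice is a reflexive 3-polytope $\nabla_0$ with dual $\Delta_0$, and $l^*$ counts the lattice points in the relative interior of a face.

\subsection{The correction term}

By (iii), the only proper faces of $\nabla_0$ that contribute to \eqref{main} are the edges, with $I_e=l^*(e)\,l^*(e^*)\,uv$. The term $\theta=K_0$ is the same for all joins. Theorem~1 therefore says that $h^{1,1}-\iota$ and $h^{2,1}-\iota$ are each a function of the top plus a function of the bottom, where
\begin{equation}\label{iota}
\iota~=\sum_{\text{flush edges }e}l^*(e)\,l^*(e^*)~.
\end{equation}
Here $e^*$ is the edge of $\Delta$ dual to the 2-face into which $e$ disappears. The bound of Theorem~2 is
$$
\beta^{1,1}~=~\beta^{2,1}~=~\delta~,\qquad\text{where}\quad\delta=\sum_{\text{edges }e}l^*(e)\,l^*(e^\vee)~.
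$$
The edge condition of~\cite{CCS} is $\delta=0$. Under this condition \eqref{additivity} holds for all matching halves, projecting or not. If $\delta>0$, the relation fails for some choice of halves.

As a check, consider the $F_4{\times}G_2$ polyhedron, with vertices $(-2,2,3)$, $(0,-1,0)$, $(0,0,-1)$ and $(3,2,3)$. Two edges contribute to $\delta$. The edge from $(3,2,3)$ to $(0,-1,0)$ has two interior points, and its dual, from $(-2,1,1)$ to $(0,1,-1)$, has one. The edge from $(-2,2,3)$ to $(0,0,-1)$ has one, and its dual, from $(3,1,1)$ to $(0,-2,1)$, has two. Hence $\delta=4$. According to~\cite{CCS}, two pyramids give $(h^{1,1},h^{2,1})=(21,45)$ and two prisms give $(45,21)$. For a pyramid joined to a prism, \eqref{double} gives $(33,33)-(2,2)=(31,31)$, which is the value found there. By Theorem~2, no larger violation is possible over this slice.

\subsection{Translations of the Hodge plot}

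By Theorem~3, a shear changes $(h^{1,1}-\iota,\,h^{2,1}-\iota)$ by a vector $\lambda(w)$ that is linear in $w$ and depends only on the slice. We claim that
\begin{equation}\label{lambda}
\lambda(w)~=~\Big(\sum_{\text{vertices }x}l^*(x^\vee)\,\pr{x}{w}~,~~\sum_{x}\mu(x)\,\pr{x}{w}\Big)~.
\end{equation}
The first sum is over the vertices of $\Delta_0$, and $x^\vee$ is the dual facet of $\nabla_0$. The second is over the lattice points on the edges of $\Delta_0$, with $\mu(x)=1$ for a vertex and $\mu(x)=1+l^*(e)$ for a point interior to $e^\vee$.

It suffices to verify this for one top, one bottom and a spanning set of vectors $w$. Take the pyramids with apexes $(w,1)$ and $(0,-1)$, where $w$ is a lattice point of $\nabla_0$. Then $a+b=2+\pr{x}{w}\ge1$ on $\Delta_0$, so no proper face is flush and $\iota=0$. Combinatorially, $\nabla$ is a bipyramid and $\Delta$ is a prism. We use Batyrev's formula~\cite{Batyrev}
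$$
h^{1,1}~=~l(\nabla)-5-\sum_{\dim F=3}l^*(F)+\sum_{\dim F=2}l^*(F)\,l^*(F^*)~,
$$
in which $l$ counts all lattice points and $F$ runs over the faces of $\nabla$. The only terms that depend on $w$ are those with $F=x^\vee$, for which $l^*(F^*)=1+\pr{x}{w}$. This gives the first entry of \eqref{lambda}.

For $h^{2,1}$ we apply the same formula to $\Delta$. The two ends of the prism are copies of $\Delta_0$ whose 2-faces are dual to edges without interior points, so the lattice points on them contribute a constant. Between the ends there are $1+\pr{x}{w}$ lattice points over each boundary lattice point $x$ of $\Delta_0$. Each contributes $\mu(x)$ if $x$ lies on an edge of $\Delta_0$, and zero otherwise. This gives the second entry.

\subsection{The $E_8{\times}\{1\}$ slice}

This polyhedron has vertices $(-1,2,3)$, $(0,-1,0)$, $(0,0,-1)$ and $(6,2,3)$, and has $\delta=0$. The vertices of its dual are
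$$
x_0=(6,1,1),\quad x_1=(-1,1,1),\quad x_2=(0,-2,1),\quad x_3=(0,1,-1)~.
$$
The last three form a lattice basis, and $x_0=-6x_1-14x_2-21x_3$. The dual facets have $0$, $1$, $3$ and $6$ interior points, respectively. The remaining lattice points on the edges of $\Delta_0$ are $(j,1,1)$ for $0\le j\le5$, together with $(4,0,1)$, $(2,-1,1)$ and $(3,1,0)$. All thirteen points have $\mu=1$, and their sum is
$$
(29,7,10)~=~-29x_1-75x_2-114x_3~.
$$
In terms of the integer coordinates $c_i=\pr{x_i}{w}$, formula \eqref{lambda} becomes
\begin{equation}\label{E8shift}
\lambda(w)~=~c_1\,(1,-29)+c_2\,(3,-75)+c_3\,(6,-114)~.
\end{equation}

Now take any reflexive 4-polytope with this slice, and let $k_i=a(x_i)+b(x_i)$ be the length of the segment of $\Delta$ that lies over $x_i$. By Theorem~3, every integer triple with
$$
c_i\ge-k_i\quad(i=1,2,3)~,\qquad 6c_1+14c_2+21c_3\le k_0
$$
gives another reflexive polytope, whose Hodge numbers are shifted by exactly \eqref{E8shift}. In particular, there is a right descendant in the sense of~\cite{CCS} whenever $k_0\ge6$. The shift $(1,-29)$ is familiar in F-theory as the effect of blowing up a point of the base~\cite{MV}.

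As a check, Batyrev's formula gives $(31,55)$ for the two pyramids with apexes over the origin. Moving both apexes over $(6,2,3)$ is equivalent to a single shear with $c_1=c_2=c_3=-2$. The result is $(31,55)+(-20,436)=(11,491)$, which is the known extreme point of the plot.

\section{More Webs}\label{more}

\subsection{A complete intersection}

Consider two equations in $\IP^1{\times}\IP^2{\times}\IP^2$, of degrees $(3,0)$ and $(0,3)$ on the last two factors. Here $r=2$ and the fiber is a product of elliptic curves. The slice is $K_0=T_1\oplus T_2$, where each $T_i$ is the cone over the triangle that defines the fan of $\IP^2$. There are two projecting tops $A^{(1)}$ and $A^{(2)}$ with a single generator off $H$, according to which equation receives a degree on $\IP^1$. The extra generator of $A^{(i)}$ projects to the interior of $T_i$, so $R(A^{(i)})$ consists of the faces that contain $T_i$.

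Every nonzero proper face of $K_0$ other than $T_1$ and $T_2$ is the cone over a lattice pyramid, and does not contribute. From (iii) we find $E_{T_i}=-(u+v)(1+uv)$. Each double $\topbot{A^{(i)}}{A^{(i)}}$ describes the product of a $K3$ surface with an elliptic curve. So \eqref{double} gives
$$
E\big(\topbot{A^{(1)}}{A^{(2)}}\big)~=~(1-u)(1-v)\Big(1+u^2+20uv+v^2+u^2v^2+(u+v)(1+uv)\Big)~.
$$
Expanding, we find $h^{1,0}=h^{2,0}=0$ and $h^{1,1}=h^{2,1}=19$. These are the known Hodge numbers of the fiber product of two rational elliptic surfaces~\cite{Schoen}. The example shows that the correction can also affect the edge of the Hodge diamond.

\subsection{Fourfolds}

Let $\nabla_0$ be any reflexive 4-polytope. By (iii) only its edges and 2-faces contribute to the correction. Let $\iota_j$ be the sum of $l^*(\theta)\,l^*(\theta^*)$ over the flush faces of dimension $j$. Apart from the constant term $\theta=K_0$, the sum in \eqref{main} is $\iota_2(uv+u^2v^2)-\iota_1(u^2v+uv^2)$. Hence the four quantities
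$$
h^{1,1}-\iota_2~,\qquad h^{2,1}-\iota_1-\iota_2~,\qquad h^{3,1}-\iota_1~,\qquad h^{2,2}-2\iota_1-2\iota_2
$$
are exactly additive. In this dimension $\delta^{1,1}$ and $\delta^{2,1}$ are the last terms in Batyrev's formulas for the fiber. They count its non-toric divisor classes and its non-polynomial deformations. By Theorem~2, $h^{1,1}$ is additive over a given slice if and only if the fiber has none of the former, and $h^{3,1}$ is additive if and only if it has none of the latter.

\subsection{An additive web in every dimension}

Let $s_1,s_2,\ldots=2,3,7,43,\ldots$ be Sylvester's sequence, $s_{k+1}=s_1\cdots s_k+1$, and put $\Pi=s_1\cdots s_k$. Then $\sum_{i\le k}\Pi/s_i=\Pi-1$. Let $\nabla_0\subset\IR^k$ be the simplex whose vertices are the unit vectors $e_i$ and $v_0=-\sum(\Pi/s_i)\,e_i$. For $k=3$ this is isomorphic to the $E_8{\times}\{1\}$ polyhedron.

The dual simplex has vertices $x_0=(-1,\ldots,-1)$ and $x_i=x_0+s_ie_i$. Its normalized volume is $\Pi$, and $x_0$ lies at lattice distance $\pr{x_0}{v_0}+1=\Pi$ from the facet dual to $v_0$. That facet is therefore unimodular. A face of $\nabla_0$ either omits $v_0$, and is unimodular, or contains $v_0$, and has its dual in this facet. By (iii) all $\delta^{p,q}$ vanish. So \eqref{additivity} holds for every Hodge number of the Calabi-Yau $k$-folds with this slice.

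The simplex is also self-dual, because $x_1,\ldots,x_k$ form a lattice basis and $x_0=-\sum(\Pi/s_i)\,x_i$. For projecting $A$ and $B$, Lemma~1a) with $\theta=0$ shows that the dual of $\topbot{A}{B}$ consists of projecting halves $\widetilde A$ and $\widetilde B$, determined by $A$ and $B$ separately. Mirror symmetry~\cite{BB} and \eqref{double} then give
$$
h^{p,q}\big(\topbot{\widetilde A}{B}\big)~=~h^{k-p,q}\big(\topbot{A}{B}\big)
+\tfrac12\Big(h^{p,q}\big(\topbot{B}{B}\big)-h^{k-p,q}\big(\topbot{B}{B}\big)\Big)~.
$$
For a fixed bottom, the Hodge diamonds obtained from all projecting tops thus form a set that is invariant under a displaced mirror reflection. This extends the half-mirror symmetry of~\cite{CCS} to every dimension.

\section{Outlook}\label{outlook}

We have seen that the stringy Hodge numbers of a toric fibration over $\IP^1$ are fixed by one polynomial for the top, one for the bottom, and the faces along which the two are flush. For projecting tops, \eqref{double} reduces the Hodge numbers of all pairs to those of the doubles, one for each top. This should be useful for fourfolds, where only partial lists of polytopes are available~\cite{SS}. We have not enumerated the tops that fail to project, so we do not know how many of the points of the threefold plot left unexplained in~\cite{CCS} belong to the enlarged webs.

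Three further questions remain open. The first is whether the bound of Theorem~2 is attained over every slice of index $r>1$, where our prisms and pyramids are not available. The second is whether \eqref{main} comes from a decomposition of the string cohomology itself. For threefolds, \cite{DHT} suggests that $\sum I_\theta$ should describe the classes on the fiber that are invariant under monodromy. The third concerns bases of higher dimension. The cone is then cut into more than two pieces, and the degree estimates of Lemma~2 would have to be replaced.

\end{document}
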